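\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks[1]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Transcendence of $p$-adic hypergeometric functions]{Transcendence of $p$-adic hypergeometric functions\\ and the $p$-adic gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

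\begin{abstract}
McCarthy's function ${_nG_n}[\cdots]_p$ extends hypergeometric functions over $\Fp$ to almost all primes. We prove, for $p$ larger than the common denominator of the parameters, that this function and its conjugates take only algebraic values if and only if the parameters are stable under multiplication by $p$. When they are stable under $p^2$ but not under $p$, the values generate a field of transcendence degree $p^{1-o(1)}$. If in addition there is no translation symmetry and $p$ is large, all but two of the values are transcendental and no transformation with non-monomial argument can hold. This explains an observation of McCarthy and answers his question on transformations in the negative.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec_Intro}
Let $p$ be an odd prime and let $\Qb$ be the algebraic closure of $\Q$ in $\Qb_p$. We write $\Gamma_p$ for Morita's gamma function, $\omega$ for the Teichm\"uller character of $\Fp$ and $\fr{x}$ for the fractional part of $x$. The following function was introduced by McCarthy.

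\begin{defi}\cite[Definition 1.1]{McC}
For $a_i,b_i\in\Q\cap\Z_p$ and $t\in\Fp^*$, put
\begin{multline*}
{_nG_n}\biggl[\begin{array}{ccc}a_1,&\dotsc,&a_n\\ b_1,&\dotsc,&b_n\end{array}\Big|\;t\;\biggr]_p
:=\frac{-1}{p-1}\sum_{j=0}^{p-2}(-1)^{jn}\,\overline{\omega}^j(t)\\
\times\prod_{i=1}^n\frac{\Gamma_p(\fr{a_i-\frac{j}{p-1}})}{\Gamma_p(\fr{a_i})}\,
\frac{\Gamma_p(\fr{-b_i+\frac{j}{p-1}})}{\Gamma_p(\fr{-b_i})}\,
(-p)^{-\lfloor\fr{a_i}-\frac{j}{p-1}\rfloor-\lfloor\fr{-b_i}+\frac{j}{p-1}\rfloor}.
\end{multline*}
\end{defi}
\noindent We abbreviate this to $G[a;b\,|\,t]$, and we let $N$ be a common denominator of the parameters. For $p\equiv1\pmod N$ it is a hypergeometric function over $\Fp$, but it makes sense for every odd $p\nmid N$.

McCarthy showed that $G[\frac14,\frac34;\frac13,\frac23\,|\,t]$ computes the trace of Frobenius of elliptic curves for all $p>3$. This removed the condition $p\equiv1\pmod{12}$ from formulas of Fuselier \cite{F} and Lennon \cite{L}. Two matters were left open. First, Lennon's formula points to $G[\frac1{12},\frac5{12};0,0\,|\,t]$, and McCarthy reports that this function behaves badly at the remaining primes. He observes that good behavior seems to require every numerator coprime to a given denominator to be present \cite[\S3]{McC}. Second, he asks if the transformations known over finite fields \cite{G} persist for ${_nG_n}$ at almost all primes \cite[\S5.2]{McC}.

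The later work known to us treats the favorable side of these questions. Beukers, Cohen and Mellit \cite{BCM} interpret the values as point counts when the parameters are defined over $\Q$, and Beukers \cite{B} treats primes which split in the field of definition. Particular transformations are extended to almost all primes in, for example, \cite{FM}. We show that outside the split case there is an obstruction, namely transcendence.

Record the parameters in the formal sum
$$\nu:=\sum_{i=1}^n[a_i]-\sum_{i=1}^n[b_i]\in\Z[\Q/\Z],$$
and let $u\nu$ be obtained by multiplying each parameter by $u$. The parameters are \emph{defined over $\Q$} if $u\nu=\nu$ for all $u$ prime to $N$. This is the condition in McCarthy's observation.

\begin{theorem}\label{thm_alg}
Let $p>N$. The numbers $G[ua;ub\,|\,t]$, for $u\in(\Z/N\Z)^*$ and $t\in\Fp^*$, are all algebraic if and only if $p\nu=\nu$. In particular, they are algebraic for all large $p$ if and only if the parameters are defined over $\Q$.
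\end{theorem}

We can say much more when $p^2\nu=\nu$. This holds for every $p>3$ if $N\mid24$. Put $\varepsilon:=\nu-p\nu$. We call $\varepsilon$ \emph{primitive} if it is not invariant under any nonzero translation of $\Q/\Z$. Below, ``large'' and all constants depend only on the parameters and, in Theorem \ref{thm_transf}, on $R$.

\begin{theorem}\label{thm_main}
Suppose that $p^2\nu=\nu\neq p\nu$ and that $p$ is large.
\begin{enumerate}
\item The numbers $G[a;b\,|\,t]$, $t\in\Fp^*$, generate a field of transcendence degree at least $cp/(\log p)^3$, where $c>0$.
\item If $\varepsilon$ is primitive, then $G[a;b\,|\,t]$ is transcendental for all but at most two $t\in\Fp^*$.
\end{enumerate}
\end{theorem}
\noindent The exact transcendence degree is the rank of an explicit matrix of rational numbers (Proposition \ref{prop_G}). For the function which McCarthy set aside there are no exceptions.

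\begin{theorem}\label{thm_example}
Let $p>3$ and $t\in\Fp^*$. Then
$${_2G_2}\biggl[\begin{array}{cc}\frac1{12},&\frac5{12}\\[2pt]0,&0\end{array}\Big|\;t\;\biggr]_p$$
is algebraic if $p\equiv1\pmod4$ and transcendental if $p\equiv3\pmod4$.
\end{theorem}

Our last result rules out transformations, whatever algebraic factors and correction terms are allowed.

\begin{theorem}\label{thm_transf}
Fix parameters $(a;b)$ and $(a';b')$, with formal sums $\nu$ and $\nu'$, and a nonzero $R\in\Q(t)$ which is not of the form $ct^k$. Suppose that $p$ is large, $p^2\nu=\nu$, $p^2\nu'=\nu'$, and $\varepsilon$ is primitive. Let $\gamma$ be a product of integer powers of values $\Gamma_p(r)$ with $(p^2-1)r\in\Z$. Then there is no identity
$$G[a;b\,|\,t]=c(t)\,\gamma\,G[a';b'\,|\,R(t)]+d(t),\qquad c(t),d(t)\in\Qb,$$
valid for all but at most $\sqrt p$ of those $t\in\Fp^*$ with $R(t)\in\Fp^*$.
\end{theorem}
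\noindent For instance, Pfaff's transformation relates $G[\frac1{12},\frac5{12};0,0\,|\,t]$ to $G[\frac1{12},\frac7{12};0,0\,|\,1-t]$ when $p\equiv1\pmod{12}$. No such relation exists for large $p\equiv3\pmod4$.

The proofs rest on an algebraic independence statement for $\Gamma_p$, Theorem \ref{thm_gamma}, which we prove in full. It is a part of the $p$-adic analogue of the Lang--Rohrlich conjecture, and belongs to the circle of period conjectures of Andr\'e \cite{A} and Ancona and Fr\u{a}\c{t}il\u{a} \cite{AF}. The complex conjecture has recently been deduced from results announced by OpenAI; see \cite{X,W}. Those results concern complex periods and are not used here. We do not prove the whole $p$-adic conjecture. This is why Theorems \ref{thm_main} and \ref{thm_transf} assume $p^2\nu=\nu$.

Section \ref{sec_Prelim} collects facts on $\Gamma_p$ and on abelian varieties with complex multiplication (CM). Section \ref{sec_Periods} contains the transcendence argument, and Section \ref{sec_Gamma} applies it to $\Gamma_p$. The four theorems above are proved in Section \ref{sec_Proofs}, and Section \ref{sec_cr} comments on their hypotheses.

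\section{Preliminaries}\label{sec_Prelim}
\subsection{Products of gamma values}
Let $\mathcal{U}=\varprojlim_{p\nmid M}(\Z/M\Z)^*$. Let $\mathcal{B}$ be the $\Q$-vector space of odd locally constant functions $\mathcal{U}\to\Q$, and write $\beta^a(u):=\beta(au)$. Put $B(y)=\fr{y}-\frac12$ for $y\notin\Z$ and $B(y)=0$ for $y\in\Z$. For a finite sum $\mu=\sum\mu(r)[r]$ over $r\in(\Q\cap\Z_p)/\Z$ define
$$\Gamma_p(\mu):=\prod_r\Gamma_p(\fr{r})^{\mu(r)},\qquad B_\mu(u):=\sum_r\mu(r)B(ur).$$
With rational coefficients, $\mu\mapsto B_\mu$ maps onto $\mathcal{B}$. Its kernel is spanned by the elements $[r]+[-r]$ and $[r]-\sum_{mr'=r}[r']$ with $p\nmid m$ \cite{KO}. By the reflection and multiplication formulas \cite[Ch.~VII, \S1]{R}, $\Gamma_p$ is algebraic on these elements. Since $\Qb_p^*/\Qb^*$ is a $\Q$-vector space, we obtain a $\Q$-linear map
$$\Gamma:\mathcal{B}\to\Qb_p^*/\Qb^*,\qquad \Gamma(B_\mu)=\text{the class of }\Gamma_p(\mu).$$
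We write $\sim$ for equality up to a factor in $\Qb^*$. The Gross--Koblitz formula \cite{GK} shows that $\Gamma_p(\mu)$ is algebraic when $p\mu=\mu$. Hence
\begin{equation}\label{for_GK}
\beta^p=\beta\quad\Longrightarrow\quad\Gamma(\beta)\sim1.
\end{equation}

\subsection{Abelian varieties}\label{subsec_AV}
Let $A/\Qb$ be an abelian variety of dimension $g$ with good reduction $\bar A$ at the place given by $\Qb\subset\Qb_p$. CM abelian varieties always have good reduction over $\Qb$. Let $A^\natural$ be the universal vector extension of $A$, let $V\cong\mathbb{G}_a^g$ be its vector part, and put $H_1(A):=\Lie A^\natural$. This is the dual of $H^1_{\rm dR}(A)$.

A homomorphism $\alpha:\bar A\to\bar A'$ induces a map $\alpha^*$ on de Rham cohomology with coefficients in $\Qb_p$, compatibly with composition and Chern classes \cite{BO}. We denote its transpose on $H_1$ by $\Theta$. Suppose $A$ and $A'$ have smooth models over the ring of integers $O$ of a finite extension of $\Q_p$. A multiple of $\alpha$ by a power of $p$ lifts to $O/p$. The crystalline nature of the universal extension \cite[Ch.~II]{MM} gives the following.
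\begin{equation}\label{for_MM}
\parbox{0.85\textwidth}{If $\alpha$ lifts to $O/p$, there is a homomorphism $\alpha^\natural$ between the $p$-adic completions of $A^\natural$ and $A'^\natural$ over $O$ which has tangent map $\Theta$ and whose reduction lies over $\alpha$.}
\end{equation}

Fix also an embedding $\Qb\subset\C$. Hodge classes on $A$ lie in $H^*_{\rm dR}(A/\Qb)$ \cite{D}. Let $\tau\in\Gal(\Qb_p/\Q_p)$ lift the Frobenius automorphism, and let $\Fr:\bar A\to\overline{A^\tau}$ be the relative Frobenius. By a theorem of Blasius and Wintenberger \cite{Bl} (see also \cite{O}),
\begin{equation}\label{for_Blasius}
\parbox{0.85\textwidth}{$\Fr^*$ maps the $\Qb$-span of the Hodge classes on $A^\tau$ into the $\Qb$-span of the Hodge classes on $A$.}
\end{equation}

Let $p\nmid M$. The first de Rham cohomology of the Fermat curve of degree $M$ has an eigenbasis $\eta_{r,s}$ defined over $\Q$, indexed by $r,s\in\frac1M\Z/\Z$ with $r,s,r+s\neq0$. Put $\beta_{r,s}:=B_{[r]+[s]-[r+s]}$. Then $\beta_{r,s}(u)$ is $-\frac12$ if $\eta_{ur,us}$ is holomorphic and $\frac12$ otherwise. Coleman's formula \cite[Theorem 1.7]{C} gives
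\begin{equation}\label{for_Coleman}
\Fr^*\eta_{r,s}\sim\Gamma(-\beta_{r,s}^{\,p})\,\eta_{pr,ps}.
\end{equation}

Now let $K\subset\Q(\zeta_M)$ be a CM field, and identify its embeddings with the elements of $\Gal(K/\Q)$, a quotient of $\mathcal{U}$. For a CM type $\Phi$ put $\beta_\Phi:=\frac12-\mathbf{1}_\Phi\in\mathcal{B}$. The next lemma comes from the method of Deligne \cite{D} and Ogus \cite{O}.

\begin{lemma}\label{lem_Frob}
Let $A$ have CM type $(K,\Phi)$, with eigenbasis $\eta_\sigma$ of $H^1_{\rm dR}(A/\Qb)$, and let $q=p^e$. There is an isogeny $J:\bar A\to\bar A$ whose conjugation action on $K$ is that of $q\in\Gal(K/\Q)$ and which satisfies
$$J^*\eta_\sigma=\pi_\sigma\eta_{q\sigma},\qquad \pi_\sigma\sim\Gamma\Bigl(-\sum_{i=1}^e\beta_\Phi^{\,p^i\sigma}\Bigr).$$
\end{lemma}
\begin{proof}
By taking powers we may assume $e=1$. The variety $A^\tau$ has type $p\Phi$, so it is isogenous to $A$ with the action of $K$ twisted by $p$. Let $J$ be $\Fr$ followed by the reduction of this isogeny. It remains to find $\pi_\sigma$.

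Summing $\beta_{r,s}$ over $s$ gives $MB_{[r]}$. So the $\beta_{r,s}$ span the odd functions on $(\Z/M\Z)^*$. Also $\beta_{-r,-s}=-\beta_{r,s}$. Hence there is a relation $m\beta_\Phi^\sigma+\sum_{i=1}^l\beta_{r_i,s_i}=0$ with $m\geq1$. It says that the line spanned by $\eta_\sigma^{\otimes m}\otimes\bigotimes_i\eta_{r_i,s_i}$, and each of its Galois conjugates, has balanced Hodge type. So this vector is a $\Qb$-linear combination of Hodge classes on the product of $A^m$ with $l$ copies of the Fermat Jacobian. By \eqref{for_Blasius} and \eqref{for_Coleman}, $\pi_\sigma^m\,\Gamma(-\sum_i\beta_{r_i,s_i}^{\,p})\sim1$. Therefore $\pi_\sigma^m\sim\Gamma(-m\beta_\Phi^{\,p\sigma})$.
\end{proof}

\section{Algebraic Independence of $p$-adic Periods}\label{sec_Periods}
\begin{prop}\label{prop_periods}
Let $A,A'$ be simple CM abelian varieties of dimension $g$ over $\Qb$, and let $\alpha:\bar A\to\bar A'$ be an isogeny. Suppose that $\Theta e_\sigma=\theta_\sigma e'_\sigma$ for bases $(e_\sigma)$ of $H_1(A)$ and $(e'_\sigma)$ of $H_1(A')$ defined over $\Qb$. Assume one of the following.
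\begin{enumerate}
\item[(i)] $A$ and $A'$ are not isogenous.
\item[(ii)] $A'=A$, the $e_\sigma$ are eigenvectors for $\End A$, and $e'_\sigma=e_{\kappa\sigma}$ for a permutation $\kappa$ without fixed points.
\end{enumerate}
If $1\leq r\leq g$ and $\Theta$ maps a subspace of codimension $r$ in $V$ into $V'$, then the $\theta_\sigma$ generate a field of transcendence degree at least $g/r$.
\end{prop}

We will construct a matrix of polynomials in $\theta=(\theta_\sigma)$ which always has full rank, but which is $p$-adically very close to a matrix of half that rank. The general scheme is that of Laurent's interpolation determinants \cite{La}.

\subsection{A criterion}
The proof of the following lemma uses the elimination method of Nesterenko and Philippon \cite{P2}. Criteria with multiplicities go back to Laurent and Roy \cite{LR}. The length of a polynomial is the sum of the absolute values of its coefficients.

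\begin{lemma}\label{lem_crit}
Let $x\in\overline{\Z}_p^{\,s}$ and $h\in\Z[X_1,\dots,X_s]$, with $h(x)\neq0$. Let $\mathbf{M}$ be a matrix over $\Z[X]$ with $n$ rows, which has rank $n$ at every complex point where $h\neq0$. Suppose its entries have degree at most $\delta\geq1$ and length at most $e^\lambda$, where $\lambda\geq\max(\delta,\log n)$. Suppose that, for some $P\in\mathrm{GL}_n(\overline{\Z}_p)$, there are $m$ rows of $P\mathbf{M}(x)$ whose entries all have absolute value at most $e^{-U}<1$. Then
$$Um^{s+1}\leq c\,n^{s+1}\lambda\delta^s,$$
where $c$ depends only on $x$ and $h$.
\end{lemma}
\begin{proof}
Put $\rho=e^{-U}$ and $D=n\delta$. For $z=(z_0,\dots,z_s)$ with coordinates in a valued extension of $\Qb_p$, let
$$\|z\|=\max_i|z_i|,\qquad \|z\|_\rho=\max\bigl(\rho|z_0|,\ \max_{i\geq1}|z_i-x_iz_0|\bigr).$$
Homogenize the entries of $\mathbf{M}$ to degree $\delta$. In the $m$ given rows, the entries of $P\mathbf{M}(z)$ are at most $\|z\|_\rho\|z\|^{\delta-1}$. So every integer combination $\Delta$ of the maximal minors satisfies
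\begin{equation}\label{for_mult}
|\Delta(z)|\leq\|z\|_\rho^m\,\|z\|^{D-m}.
\end{equation}
The common zeros of the minors lie in $\mathcal{Z}=\{z_0h=0\}\subset\mathbb{P}^s$. On $\mathcal{Z}$ we have $\|z\|_\rho\geq c_0\|z\|$, where $c_0=|h(x)|$.

For a polynomial $\Psi$ in the coefficients of several linear forms $u_i=(u_{i0},\dots,u_{is})$, let $\|\Psi\|_\rho$ be its Gauss norm in the variables $u_i\cdot(1,x),u_{i1},\dots,u_{is}$, with radii $\rho,1,\dots,1$. This norm is multiplicative, and $\|u_0\cdot z\|_\rho=\|z\|_\rho$. Let $\mathfrak{m}(\Psi)$ be the logarithmic Mahler measure.

For $j=s,\dots,0$ we construct a Chow form $\Psi_j\in\Z[u_0,\dots,u_j]$, not necessarily primitive, of an effective $j$-cycle of degree $d_j\leq D^{s-j}$ with no component in $\mathcal{Z}$. The process ends with a nonzero integer $\Psi_{-1}$. Start with $\Psi_s=\det(u_0,\dots,u_s)$, so that $\|\Psi_s\|_\rho=\rho$.

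Given $\Psi_j$, choose $\Delta$ vanishing on no component of its cycle. We can use at most $d_j$ minors, with coefficients at most $d_j$, so the length of $\Delta$ is at most $e^H$ with $H=O(n\lambda)$. Over an algebraic closure of $\Q(u_1,\dots,u_j)$ write $\Psi_j=a\prod_i(u_0\cdot z^{(i)})$, and put
$$\Psi'=a^D\prod_i\Delta(z^{(i)}).$$
This is a Chow form of the intersection of the cycle with $\Delta=0$, or a nonzero constant if $j=0$. Comparing Gauss norms at each prime shows that it has integer coefficients. The same formula, together with \eqref{for_mult}, gives
$$\mathfrak{m}(\Psi')\leq D\,\mathfrak{m}(\Psi_j)+d_jH,\qquad \|\Psi'\|_\rho\leq\|\Psi_j\|_\rho^m.$$
Write $\Psi'=\Psi_{j-1}\Psi''$, where $\Psi''$ is primitive and collects the components contained in $\mathcal{Z}$. Then $\mathfrak{m}(\Psi'')\geq0$. The ordinary $p$-adic Gauss norm of $\Psi''$ is $1$. Lower the radius from $1$ to $\rho$ in one group of variables at a time. In each group $\Psi''$ factors into linear forms given by points of $\mathcal{Z}$, so $\|\Psi''\|_\rho\geq c_0^{\,jDd_j}$.

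By induction, and since $m\leq D$,
$$m^{s+1}U-O(D^{s+1})\leq-\log|\Psi_{-1}|_p\leq\log|\Psi_{-1}|\leq O(D^sH).\qedhere$$
\end{proof}

\subsection{The matrix}
We keep the notation of Proposition \ref{prop_periods}. Choose a number field $E$ over which everything is defined, with smooth models over its local ring at our place, and let $O$ be the completion of that ring. We may scale the $e_\sigma$ so that they are integral. We may also multiply $\alpha$ by a power of $p$ so that \eqref{for_MM} applies and $\Theta$ is divisible by $p$ on the integral Lie algebra. From now on implied constants are independent of the large integer $k$.

Let $L$ be an ample line bundle on the model of $A$, with a nonzero section $\varphi$. We use the same letter for its pullback to $A^\natural$. Let $(\ell_\iota)$ be local generators of $L$, and let $\partial$ be an invariant vector field on $A^\natural$. The cocycle $\partial\log(\ell_{\iota'}/\ell_\iota)$ defines a class in $H^1(A,\mathcal{O})$. By the universal property it equals $\zeta_{\iota'}-\zeta_\iota$, for functions $\zeta_\iota$ of degree at most one on the fibers of $A^\natural\to A$. Up to sign, their linear part is this class, viewed as a linear form on $V$. Thus
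$$\nabla_\partial(f\ell_\iota):=(\partial f+\zeta_\iota f)\ell_\iota$$
is a well-defined operator on sections of $L$ over $A^\natural$. Let $\nabla_1,\dots,\nabla_g$ correspond to vector fields which lift a basis of $\Lie A$. As $L$ is ample, their linear parts are independent. So the sections
$$\varphi_\bi:=\nabla_1^{i_1}\cdots\nabla_g^{i_g}\varphi,\qquad|\bi|\leq k,$$
are linearly independent and have degree at most $k$ on the fibers. After multiplying the $\nabla_i$ by a power of $p$, they are integral over $O$. Define $L'$ and $\varphi'_{\bi'}$ on $A'$ in the same way.

Put $Y=A^\natural\times A'^\natural$. For $\xi=(\xi_\sigma)$ let $W_\xi\subset\Lie Y$ be spanned by the vector fields $\partial_\sigma=e_\sigma+\xi_\sigma e'_\sigma$. Let $\ell$ and $\ell'$ generate $L$ and $L'$ near the zero sections of the models. Let $T=c_1k$, with $c_1$ a large integer. Define $\mathbf{M}(\xi)$ to be the matrix with entries
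$$\Bigl(\prod_\sigma\partial_\sigma^{n_\sigma}\Bigr)\Bigl(\frac{\varphi_\bi}{\ell}\cdot\frac{\varphi'_{\bi'}}{\ell'}\Bigr)(0).$$
Its rows are indexed by $|\bi|,|\bi'|\leq k$ and its columns by $|\bn|\leq4gT$. It has $n_k=\binom{k+g}{g}^2\asymp k^{2g}$ rows.

Each entry arises from $O(k)$ derivations and multiplications in a fixed finitely generated $E$-algebra. Hence it is a polynomial in $\xi$ of degree $O(k)$. Its coefficients become algebraic integers after multiplication by $c_2^{O(k)}$, for a fixed integer $c_2$, and all their conjugates are at most $k^{O(k)}$.

\begin{lemma}\label{lem_rank}
If $c_1$ is large enough, then $\mathbf{M}(\xi)$ has rank $n_k$ for every embedding $E\to\C$ and every $\xi\in(\C^*)^{2g}$.
\end{lemma}
\begin{proof}
We follow Philippon's zero estimate \cite{P1}, in the form for ample line bundles due to Nakamaye \cite{N}. Compactify $Y$ to a $\mathbb{P}^g\times\mathbb{P}^g$-bundle $\overline Y$ over $A\times A'$, with boundary divisor $D$. Let $\Lambda$ be the pullback of $L\boxtimes L'$. The underlying vector bundles are extensions of trivial bundles. So $D$ is nef, $D^{2g+1}$ is numerically trivial, and $\mathcal{L}:=\Lambda^3(kD)$ is ample with $(\mathcal{L}^{4g})=O(k^{2g})$.

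If the lemma fails, a nonzero section $f$ of $\Lambda(kD)$ vanishes at $0$ to order greater than $4gT$ along $W=W_\xi$. Let $Z_j\subset Y$ be the locus where this order exceeds $jT$. The sets $Z_0\supset\dots\supset Z_{4g}$ are nonempty and have dimension less than $4g$. So some $Z_j$ and $Z_{j+1}$ share a component $Z$ of maximal dimension. Let $H\neq Y$ be the identity component of the stabilizer of $Z$.

Let $\mathcal{I}$ be the ideal sheaf on $\overline Y$ generated by the derivatives along $W$, of order at most $jT$, of the translates of $f$ by points of $Z$. Its zero set in $Y$ is $\{y:y+Z\subset Z_j\}$, a finite union of cosets of $H$. Its generators vanish on $H$ to order greater than $T$ along $W$. Its colength at the generic point of $H$ is therefore at least $\binom{T+w}{w}$, where $w=\dim W/(W\cap\Lie H)$.

A translate of $f$ is a section of $\Lambda(kD)\otimes P$, with $P$ pulled back from $\mathrm{Pic}^0(A\times A')$. Its jets along $W$ form a section of an iterated extension of copies of this bundle. So $\mathcal{I}\otimes\mathcal{L}$ is a sum of quotients of iterated extensions of bundles $\Lambda^2\otimes P^{-1}$. These are globally generated and have $H^1=0$, so $\mathcal{I}\otimes\mathcal{L}$ is globally generated. Cutting by general sections, B\'ezout's inequality gives
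$$\binom{T+w}{w}\deg_{\mathcal{L}}\overline H\leq(\mathcal{L}^{4g}).$$
Let $C$ be the image of $H$ in $A\times A'$, and put $d=\dim H\cap(V\times V')$. As $\Lambda$ and $D$ are nef, $\deg_{\mathcal{L}}\overline H\geq k^d(\Lambda^{\dim C}D^d\cdot\overline H)\geq k^d$. We claim that
\begin{equation}\label{for_w}
w\geq\max(1,2g-d).
\end{equation}
This gives $c_1k^{2g}=O(k^{2g})$, with a constant independent of $c_1$ and $\xi$, which is the desired contradiction.

Since $C^\natural$ has no nonzero homomorphism to $\mathbb{G}_a$, we have
$$H_1(C)\subset\Lie H\subset H_1(C)+(V\times V'),$$
and the first inclusion has codimension $d-\dim C$. In particular $C\neq A\times A'$. For \eqref{for_w} it suffices to show that $\dim W\cap H_1(C)\leq\dim C$ and that $W\not\subset H_1(C)+(V\times V')$. Both are clear if $C$ is $0$, $A\times0$ or $0\times A'$, because $W$ is the graph of an isomorphism $\Theta_\xi$. This settles case (i).

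In case (ii), $H_1(C)$ may also be the graph of some $y\in\End A\otimes\Q$. A vector in the kernel of $\Theta_\xi-y$ is determined by one coordinate in each cycle of $\kappa$. So this kernel has dimension at most $g$. Moreover $(\Theta_\xi-y)e_\sigma$ has a nonzero component along $e_{\kappa\sigma}$. As $V$ is spanned by half of the $e_\sigma$, the image of $\Theta_\xi-y$ is not contained in $V$.
\end{proof}

\begin{lemma}\label{lem_small}
There are $c>0$ and, for large $k$, a basis of $O^{n_k}$ at least half of whose members $b$ satisfy $\|b\,\mathbf{M}(\theta)\|\leq\exp(-ck^{1+g/r})$.
\end{lemma}
\begin{proof}
Let $\varpi$ be a uniformizer of $O$. Let $\mathcal{H}$ be the module of sections of $L\otimes\alpha^{\natural*}L'$ on the $p$-adic completion of $A^\natural$. For $b\in O^{n_k}$ put
$$f_b=\sum b_{\bi\bi'}\,\varphi_\bi\otimes\alpha^{\natural*}\varphi'_{\bi'}\in\mathcal{H}.$$
By the chain rule, the entries of $b\,\mathbf{M}(\theta)$ are the derivatives at $0$ of $f_b/(\ell\otimes\alpha^{\natural*}\ell')$ along the integral vector fields $e_\sigma$. So they are divisible by $\varpi^m$ whenever $f_b$ is.

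Choose integral coordinates $(v',v'')$ on $V$, where $v''$ has $r$ components and $\Theta$ maps $\{v''=0\}$ into $V'$. Work over a small affine open subset of the completion of $A$, on which $A^\natural$ and the line bundles are trivialized. Derivatives of $\alpha^{\natural*}\varphi'_{\bi'}$ of order $k+1$ in $v'$ vanish. Since $p$ divides $\Theta$, its Taylor coefficient of $(v'')^{\bn}$ is divisible by $p^{|\bn|}/\bn!$, which has valuation at least $|\bn|/2$. Hence $f_b$ has degree at most $2k$ in $v'$, and modulo $\varpi^{m+1}$ it has degree at most $k+2m$ in $v''$.

Let $S_m=\{b:f_b\in\varpi^m\mathcal{H}\}$. The map $b\mapsto\varpi^{-m}f_b\bmod\varpi$ embeds $S_m/S_{m+1}$ in the space of global sections of $\bar L\otimes\alpha^*\bar L'$ on $\bar A^\natural$ which obey these two degree bounds. The bounds are preserved by translation in the fibers. So they define a vector bundle on $\bar A$, which is an iterated extension of $O(k^{g-r}(k+m)^r)$ copies of the fixed line bundle $\bar L\otimes\alpha^*\bar L'$. For an integer $U\geq k$ it follows that
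$$\operatorname{length}(O^{n_k}/S_U)=O(k^{g-r}U^{r+1}).$$
Choose a basis $(b_i)$ of $O^{n_k}$ such that the $\varpi^{m_i}b_i$ form a basis of $S_U$. Then $m_i>U/2$ for at most $O(k^{g-r}U^r)$ indices. This number is at most $n_k/2$ when $U$ is a small constant times $k^{1+g/r}$. For all other indices $\varpi^{\lceil U/2\rceil}$ divides $f_{b_i}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_periods}]
Let $x\in\overline{\Z}_p^{\,s}$ be a transcendence basis of $E(\theta)$. Choose a primitive element $y$ of $E(\theta)/\Q(x)$, of degree $d$, which is integral over $\Z[x]$. Choose $0\neq h\in\Z[x]$ so that $S=\Z[x,1/h][y]$ contains the integers of $E$, the number $1/c_2$ and all $\theta_\sigma^{\pm1}$.

Replace each entry of $\mathbf{M}(\theta)$ by its multiplication matrix on the basis $1,y,\dots,y^{d-1}$ of $S$, and multiply by $h^{O(k)}$. We get a matrix over $\Z[x]$ with $n=dn_k$ rows, whose entries have degree $O(k)$ and length $k^{O(k)}$. By Lemma \ref{lem_rank}, $\mathbf{M}(\theta)$ has full rank under every homomorphism $S\to\C$. So the new matrix has rank $n$ at every complex point where $h\neq0$.

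Let $\epsilon\in\overline{\Z}_p^{\,d}$ be a primitive common eigenvector of the multiplication matrices, with eigenvalues given by the inclusion $S\subset\Qb_p$. The vectors $b\otimes\epsilon$, for $b$ as in Lemma \ref{lem_small}, form part of a basis of $\overline{\Z}_p^{\,n}$. So Lemma \ref{lem_crit} applies with $m\geq n_k/2$ and $U=ck^{1+g/r}$. It gives $k^{1+g/r}=O(k^{s+1}\log k)$, and hence $s\geq g/r$.
\end{proof}

\section{Values of the $p$-adic Gamma Function}\label{sec_Gamma}
\begin{theorem}\label{thm_gamma}
\leavevmode
\begin{enumerate}
\item Let $q$ be a power of $p$. If $\beta_1,\dots,\beta_m\in\mathcal{B}$ are linearly independent and $\beta_i^q=-\beta_i$, then any representatives of $\Gamma(\beta_1),\dots,\Gamma(\beta_m)$ are algebraically independent.
\item If $\beta\in\mathcal{B}$ and $\beta^p\neq\beta$, then $\Gamma(\beta^u)$ is transcendental for some $u\in\mathcal{U}$.
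\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take $M=q^{2l}-1$, with $l$ so large and divisible that the $\beta_i$ are defined modulo $M$. Then $-q$ has order $2l$ modulo $M$, and $-1$ is not a power of it. Its fixed field $K$ in $\Q(\zeta_M)$ is therefore a CM field on which $q$ acts as complex conjugation. The degree of $K$ is $2g$, where $g=\phi(M)/4l$ is as large as we wish. The $\beta_i$ lie in the $g$-dimensional space $\mathcal{B}_K$ of odd functions on $\Gal(K/\Q)$. It suffices to show that representatives of $\Gamma(\mathcal{B}_K)$ generate a field of transcendence degree at least $g$.

Fix a pair of conjugate embeddings of $K$. For a CM type $\Phi$, let $\Phi'$ differ from $\Phi$ at this pair only. An element $u\neq\pm1$ of $\Gal(K/\Q)$ permutes the $g$ pairs without fixed points. So each of the conditions $u\Phi=\Phi$, $u\Phi'=\Phi'$ and $u\Phi=\Phi'$ holds for at most $2^{g/2}$ of the $2^g$ types. For large $g$ we can avoid them all. The corresponding varieties $A$ and $A'$ are then simple and not isogenous.

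The decomposition group of $p$ contains complex conjugation, so both reductions are supersingular by the Shimura--Taniyama formula. By the Skolem--Noether theorem there is a $K$-linear isogeny $\alpha:\bar A\to\bar A'$. Write $\alpha^*\eta'_\sigma=\theta_\sigma\eta_\sigma$. The spaces $V$ and $V'$ have $g-1$ characters of $K$ in common. So Proposition \ref{prop_periods}(i) applies with $r=1$, and the $\theta_\sigma$ generate a field of transcendence degree at least $g$.

The field $K$ is its own centralizer in $\End\bar A\otimes\Q$. Choose polarizations of $A$ and $A'$ which induce complex conjugation on $K$. The pullback under $\alpha$ of the second differs from the first by an element of $K$, and so $\theta_\sigma\theta_{-\sigma}\sim1$. Let $J$ and $J'$ be as in Lemma \ref{lem_Frob}. Both act on $K$ by complex conjugation, so $\alpha J\in K^*J'\alpha$. This gives $\theta_\sigma\pi_\sigma\sim\pi'_\sigma\theta_{-\sigma}$. Hence $\theta_\sigma^2\sim\pi'_\sigma/\pi_\sigma$, and the class of this quotient lies in $\Gamma(\mathcal{B}_K)$. This proves (1).

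(2) Let $\mathcal{A}$ be the space of $\beta\in\mathcal{B}$ with $\Gamma(\beta^u)\sim1$ for all $u$. It is stable under translation. So if the assertion fails, $\mathcal{A}\otimes\C$ contains an odd character $\chi$ with $\chi(p)\neq1$, together with its Galois conjugates. If $\chi(p)$ has even order then $\chi(q)=-1$ for some power $q$ of $p$, contrary to (1). So $\chi(q)$ has odd prime order $\ell$ for some $q=p^e$.

Let $K$ be the cyclic CM field cut out by $\chi$. For each prime $\ell'$ dividing $[K:\Q]$ choose $z_{\ell'}\in\Gal(K/\Q)$ of order $\ell'$, and put
$$\psi=\prod_{\ell'\neq\ell}([1]-[z_{\ell'}]).$$
As $z_2=-1$, this is an odd function on $\Gal(K/\Q)$. It takes values in $\{0,\pm1\}$, and its support meets each coset of $\langle q\rangle$ at most once. Define a CM type $\Phi$ as follows. If $\psi(z)=1$, take $z$ alone from its coset. If $\psi(z)=-1$, take all of that coset except $z$. From each remaining pair of conjugate cosets, take one whole coset. Then $\mathbf{1}_\Phi-\psi$ is invariant under $q$. So
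$$\beta_\Phi^q-\beta_\Phi=\psi-\psi^q\neq0,$$
and this function involves only faithful characters of $\Gal(K/\Q)$, that is, conjugates of $\chi$.

Put $\beta_0=\sum_{i=1}^e\beta_\Phi^{\,p^i}$. Then $\beta_0^p-\beta_0$ is a translate of $\beta_\Phi^q-\beta_\Phi$. So every character which occurs in $\beta_0$ is either conjugate to $\chi$ or trivial at $p$. By \eqref{for_GK}, $\beta_0\in\mathcal{A}$.

Now replace $(K,\Phi)$ by the primitive type from which it is induced, and let $A$ be the corresponding simple variety. Since $q\Phi\neq\Phi$, the element $q$ still acts nontrivially on $K$. The isogeny $J$ of Lemma \ref{lem_Frob} has $\pi_\sigma\sim\Gamma(-\beta_0^\sigma)\sim1$ for every $\sigma$. This contradicts Proposition \ref{prop_periods}(ii) with $r=g$.
\end{proof}

\section{Proofs of Theorems \ref{thm_alg}--\ref{thm_transf}}\label{sec_Proofs}
Let $X=\frac1{p-1}\Z/\Z$. For $x\in X$, let $\nu_x$ and $\varepsilon_x$ be the translates of $\nu$ and $\varepsilon$ by $-x$. The reflection formula puts the definition of ${_nG_n}$ in the form
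\begin{equation}\label{for_G}
G[a;b\,|\,t]=\sum_{x\in X}c_x\,\overline{\omega}^{(p-1)x}(t)\,\Gamma_p(\nu_x-\nu),\qquad c_x\in\Q^*.
\end{equation}
By Fourier inversion, the values of $G[a;b\,|\,\cdot\,]$ and the numbers $\Gamma_p(\nu_x-\nu)$ have the same $\Qb$-span. Since $px=x$, we have
$$w_x:=B_{\nu_x-\nu}-B_{\nu_x-\nu}^{\,p}=B_{\varepsilon_x}-B_\varepsilon.$$
Define $F(y):=\sum_r\varepsilon(r)B(r-y)$ on $\mathbb{R}/\Z$. As $\varepsilon$ has degree zero, $F$ is a step function with jump $\varepsilon(r)$ at $r$. No jump lies in $X$, because $p$ fixes $X$ pointwise. We have
\begin{equation}\label{for_wF}
w_x(u)=F(ux)-F(0)\qquad\text{for }u\equiv1\pmod N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_alg}]
If $p\nu=\nu$, then \eqref{for_GK} and \eqref{for_G} show that all the values are algebraic. Suppose $\varepsilon\neq0$. The jumps of $F$ are at least $1/N\geq1/(p-1)$ apart, so $F$ is not constant on $X$. By \eqref{for_wF}, some $w_x$ is nonzero. By Theorem \ref{thm_gamma}(2), $\Gamma_p(u(\nu_x-\nu))$ is transcendental for some $u\in\mathcal{U}$. This number lies in the $\Qb$-span of the values of $G[ua;ub\,|\,\cdot\,]$, so one of those values is transcendental. The last assertion follows from Dirichlet's theorem.
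\end{proof}

Assume from now on that $p^2\nu=\nu$. Then $w_x^p=-w_x$, and \eqref{for_GK} gives $\Gamma_p(\nu_x-\nu)\sim\Gamma(w_x/2)$. For each $w\in\mathcal{B}$ with $w^p=-w$ choose a representative $\gamma_w$ of $\Gamma(w/2)$, with $\gamma_0=1$. Call two elements of $X$ \emph{equivalent} if they have the same $w_x$. Collecting terms in \eqref{for_G} gives
\begin{equation}\label{for_Aw}
G[a;b\,|\,t]=\sum_wA_w(t)\,\gamma_w,\qquad A_w(t)=\sum_{x:\,w_x=w}c'_x\,\overline{\omega}^{(p-1)x}(t),\qquad c'_x\in\Qb^*.
\end{equation}

\begin{prop}\label{prop_G}
The $\gamma_w$ are linearly independent over $\Qb$. The number $G[a;b\,|\,t]$ is algebraic if and only if $A_w(t)=0$ for all $w\neq0$. The transcendence degree of the field generated by the values of $G[a;b\,|\,\cdot\,]$ is the dimension of the span of the $w_x$, $x\in X$.
\end{prop}
\begin{proof}
Finitely many $w$ generate a lattice. By Theorem \ref{thm_gamma}(1), the $\gamma_w$ attached to a basis of it are algebraically independent. Up to algebraic factors, the $\gamma_w$ for $w$ in the lattice are the distinct Laurent monomials in these. All three statements follow.
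\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_example}]
Here $\nu=[\frac1{12}]+[\frac5{12}]-2[0]$. If $p\equiv1\pmod4$ then $p\nu=\nu$, and the values are algebraic. If $p\equiv3\pmod4$ then
$$\varepsilon=[\tfrac1{12}]+[\tfrac5{12}]-[\tfrac7{12}]-[\tfrac{11}{12}].$$
We have $u\varepsilon=\chi(u)\varepsilon$, where $\chi$ is the nontrivial character modulo $4$. So $w_x(u)=\chi(u)(F(ux)-F(0))$ for all $u$. The function $F-F(0)$ takes values in $\{0,1,2\}$ on $X$, and it equals $2$ exactly on the interval $(\frac5{12},\frac7{12})$. In particular $w_{1/2}=2\chi\neq0$. If $x$ has order $m$ and $w_x=2\chi$, then choosing $u$ with $ux=1/m$ forces $m=2$. So $A_{2\chi}(t)$ has a single term and never vanishes. Now apply Proposition \ref{prop_G}.
\end{proof}

For general parameters we need to control the equivalence classes. We use the following standard fact. Fix $N'$, and average $e^{2\pi iuy}$ over the units $u\equiv1\pmod{N'}$. This average tends to $0$ as the order of $y\in\Q/\Z$ tends to infinity, by the usual bound for Gauss sums. By Weyl's criterion the points $uy$ therefore become equidistributed. In particular, if $\varepsilon\neq0$ and $x$ has large order, then $w_x\neq0$. Note that $\varepsilon$ depends only on $p$ modulo $N$.

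\begin{lemma}\label{lem_classes}
Suppose $\varepsilon\neq0$. If $x\in X$ has large order and $x'$ is equivalent to $x$, then $x'=\pm x+h$, where $F(\pm y+h)=F(y)$ away from the jumps. In particular $Nh=0$, and the equivalence classes have bounded size.
\end{lemma}
\begin{proof}
Suppose not, and take a sequence of counterexamples $(x_i,x'_i)$, with $\varepsilon$ fixed and the order of $x_i$ tending to infinity. By \eqref{for_wF}, $F(ux_i)=F(ux'_i)$ for all units $u\equiv1\pmod N$.

Suppose the order of $mx_i+m'x'_i$ tends to infinity for every nonzero $(m,m')\in\Z^2$. Then the points $(ux_i,ux'_i)$ become equidistributed in $(\mathbb{R}/\Z)^2$, and $F$ is constant. This is false. So, after passing to a subsequence, $mx_i+m'x'_i=c$ is constant for some coprime $m,m'$, and necessarily $m'\neq0$.

Restrict $u$ to be $1$ modulo the order of $c$ as well. The points $(ux_i,ux'_i)$ then lie on the circle $my+m'y'=c$ and become equidistributed on it. If $m=0$, then $F$ is again constant. Otherwise $F(y)=F(y')$ on the circle, away from finitely many points. The two projections of the circle have degrees $|m'|$ and $|m|$, so counting jumps gives $|m|=|m'|=1$. Thus $(x_i,x_i')$ has the stated form, a contradiction.

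A map $y\mapsto\pm y+h$ which preserves $F$ permutes its jumps, so $Nh=0$. Finally, only boundedly many elements of $X$ fail to have large order.
\end{proof}

If $\varepsilon$ is primitive, then $F$ is preserved by no nonzero translation, and hence by at most one reflection $y\mapsto h-y$. Put $j_0=(p-1)h$ if this reflection exists and preserves $X$. For $j=1,2$ write $A_j$ for the function $A_w$ with $w=w_{j/(p-1)}$. For large $p$ these two $w$ are nonzero and distinct, and Lemma \ref{lem_classes} gives
\begin{equation}\label{for_Aj}
A_j(t)=\lambda_j\,\overline{\omega}^{\,j}(t)+\lambda'_j\,\overline{\omega}^{\,j_0-j}(t),\qquad\lambda_j\neq0.
\end{equation}
Here the second term may be absent, and $p-1$ divides $Nj_0$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
(1) Let $m=p-1$, and let $S\subset(\Z/m\Z)^*$ be the image of the units congruent to $1$ modulo $N$. It has index at most $N$. By \eqref{for_wF} and Proposition \ref{prop_G}, the transcendence degree is at least the rank of the matrix $\bigl(F(uv/m)-F(0)\bigr)_{u,v\in S}$. This rank is the number of characters $\psi$ of $S$ for which
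$$\widehat F(\psi):=\sum_{u\in S}\bigl(F(u/m)-F(0)\bigr)\psi(u)\neq0.$$
For $\psi\neq1$, average the P\'olya--Vinogradov inequality over the extensions of $\psi$ to $(\Z/m\Z)^*$. This gives $\widehat F(\psi)=O(\sqrt m\log m)$. The set $S/m$ becomes equidistributed and $F$ is not constant, so Parseval's identity gives $\sum_{\psi\neq1}|\widehat F(\psi)|^2\gg|S|^2$. The rank is therefore $\gg\phi(m)^2/(m\log^2m)\gg p/(\log p)^3$.

(2) If $G[a;b\,|\,t]$ is algebraic, then $A_1(t)=A_2(t)=0$. By \eqref{for_Aj}, this prescribes both $\omega^{j_0-2}(t)$ and $\omega^{j_0-4}(t)$. It therefore prescribes $t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_transf}]
Suppose the identity holds on a set $\mathcal{T}\subset\Fp^*$ of size $p-O(\sqrt p)$. Expand both sides by \eqref{for_Aw}. We have $\gamma\sim\gamma_{w'}$ for some $w'$, so Proposition \ref{prop_G} lets us compare coefficients. We obtain
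$$A_j(t)=c(t)\,A'_j(R(t))\qquad(j=1,2,\ t\in\mathcal{T}),$$
where $A'_1$ and $A'_2$ are, up to constant factors, the coefficient functions of $G[a';b'\,|\,\cdot\,]$ for two distinct values of $w$.

By \eqref{for_Aj}, a zero of $A_j$ has a prescribed value of $t^{2jN}$. So $A_1A_2$ has $O(1)$ zeros, and neither $A'_j$ vanishes identically. In particular $p\nu'\neq\nu'$, and by Lemma \ref{lem_classes} each $A'_j$ is a combination of $O(1)$ characters. Eliminating $c(t)$ gives
\begin{equation}\label{for_cross}
A_1(t)\,A'_2(R(t))=A_2(t)\,A'_1(R(t))\qquad(t\in\mathcal{T}),
\end{equation}
and the two sides do not vanish identically on $\mathcal{T}$.

Each side is a combination of $O(1)$ functions $\overline{\omega}(t^iR(t)^{i'})$. Say that two of these are \emph{related} if all zeros and poles of the quotient of their arguments have order divisible by $p-1$. Related functions are proportional. Unrelated ones have inner product $O(\sqrt p)$ over $\mathcal{T}$, by Weil's bound for character sums. So a bounded number of pairwise unrelated functions are linearly independent when $p$ is large.

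It follows that some function on the left of \eqref{for_cross} is related to one on the right. Let $t^{i_1-i_2}R^{i'}$ be the quotient of their arguments, where $i_j\in\{j,j_0-j\}$. By hypothesis $R$ has a zero or pole, of order $e\geq1$ say, at a point other than $0$ and $\infty$. This persists modulo large $p$, and shows that $p-1$ divides $ei'$. Considering the order at $0$, we see that $p-1$ divides $e(i_1-i_2)$. But $N(i_1-i_2)$ is congruent to $\pm N$ or $\pm3N$ modulo $p-1$. So $p-1$ divides $3eN$, which is false for large $p$.
\end{proof}

\section{Concluding Remarks}\label{sec_cr}
\subsection{Translation symmetry}
Some hypothesis is needed in Theorem \ref{thm_main}(2). Suppose the lists $(a_i)$ and $(b_i)$ are each invariant under translation by $1/d$, where $d\mid p-1$. Replacing $j$ by $j+(p-1)/d$ in the definition shows that $G[a;b\,|\,t]=0$ unless $(-1)^nt$ is a $d$-th power. Part (1) of the theorem still applies in this situation.

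\subsection{Parameters not stable under $p^2$}
If $p^2\nu\neq\nu$, Theorem \ref{thm_alg} produces a transcendental value of some conjugate function $G[ua;ub\,|\,\cdot\,]$, but does not say which. The $p$-adic Lang--Rohrlich conjecture predicts that Theorem \ref{thm_gamma}(1) holds for any family of functions which is linearly independent modulo the $p$-invariant ones. Given this, the arguments of Section \ref{sec_Proofs} would prove Theorem \ref{thm_main} whenever $p\nu\neq\nu$. Our method does not reach that statement. If the decomposition group of $p$ does not contain complex conjugation, two distinct CM types with the same slopes differ in at least two pairs of embeddings. Proposition \ref{prop_periods} can then only be used with $r\geq2$.

\end{document}
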